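# Universality and undecidability in logarithmic Gromov–Witten theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that genus zero log Gromov–Witten invariants of smooth projective toric varieties, with primary insertions and transverse contact orders, encode the integer points of any semialgebraic set defined over $\mathbb Q$. It follows that identities between counts of rational curves on toric varieties are undecidable, and that the log Gromov–Witten potential can be differentially transcendental. We also compute a family of genus one invariants of $\mathbb P^3$ which is not quasi-polynomial in the contact order.

## 1. Introduction

### 1.1. Background

In $\mathbb P^3$ there are 92 conics meeting 8 general lines, and 80160 twisted cubics meeting 12. All such numbers follow from the splitting axiom, by way of the WDVV equations [KM94]. More generally, suppose quantum cohomology is generically semisimple, as it is for toric varieties [Iri07]. Then the genus zero potential is governed by a finite system of algebraic differential equations [Dub96], and it determines the theory in every genus [Giv01, Tel12].

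The ordinary Gromov–Witten invariants of a toric variety usually do not count curves. In genus zero, the log invariants relative to the toric boundary do [NS06, Ran17]. Herr, Holmes and Spelier [HHS26] have recently proved splitting and loop theorems for log invariants, with reconstruction theorems as the intended application.

What form can such a reconstruction take? The log gluing formulae involve infinitely many contact orders. One might hope to eliminate them and arrive at differential equations of the classical kind. One might also hope for polynomial dependence on the contact orders, as holds for the double ramification cycle and in the example of [HHS26, Appendix E]. We show that both hopes fail. Already the problem of counting rational curves, with no tangency conditions, contains all Diophantine equations.

### 1.2. Multiplying with rational curves

Along a segment of a tropical curve, a coordinate changes by its slope times the length of the segment. An incidence condition can force this change to equal the length of a second segment. Along the second segment, a coordinate then changes by a product of two slopes. Iterating, we obtain any monomial in the slopes $v_1,\dots,v_m$.

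A divisor class on a toric variety is given by a piecewise linear function, so it can test linear inequalities between these monomials. The remaining incidence conditions are chosen either to fix the slopes, or to make them run once through a box. We carry this out with Puiseux series, so no correspondence theorem is needed.

### 1.3. Main results

Let $S\subset\mathbb R^m$ be a semialgebraic set defined over $\mathbb Q$. Our first result concerns a classical enumerative problem.

**Theorem 1.3.1** (Theorem 4.4.2). *There are a smooth projective toric variety $X$, curve classes $\beta_0,\beta_1$, and subvarieties $W_1,\dots,W_{2m}$, $Z_1,\dots,Z_k$, $V_1,V_2$ of the torus of $X$ with the following property. For $N\ge1$ let $n_j(N)$ be the number of irreducible rational curves of class $\beta_0+N\beta_1$ which meet $2N+1$ general translates of each $W_i$, and one general translate of each of $Z_1,\dots,Z_k,V_j$. Then*
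$$n_1(N)-n_2(N)=\#\big(S\cap\mathbb Z^m\cap[-N,N]^m\big).$$

If insertions are also allowed at the points where the curve crosses the boundary, we obtain the indicator function of $S$ itself.

**Theorem 1.3.2** (Theorem 4.4.1). *There are a smooth projective toric variety $X$, a finite list of insertions $\boldsymbol\gamma$, and divisor classes $\eta_i^\pm$ on boundary divisors of $X$, such that for all $d\in\mathbb Z_{\ge0}^m$ the genus zero log invariant with transverse contact orders satisfies*
$$\Big\langle\boldsymbol\gamma\ \prod_{i=1}^m(\eta_i^+)^{d_i}(\eta_i^-)^{d_i}\Big\rangle=\begin{cases}1&d\in S,\\0&d\notin S.\end{cases}$$
*Here exponents denote repeated insertions.*

The negative solution of Hilbert's tenth problem gives the following.

**Corollary 1.3.3** (Corollary 5.1.1). *No algorithm decides, given data as in Theorem 1.3.1, whether $n_1(N)=n_2(N)$ for all $N$.*

Next let $\Phi_X$ be the genus zero log potential with only transverse contact orders. It is a power series in finitely many variables.

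**Theorem 1.3.4** (Theorem 5.2.2). *There is a smooth projective toric variety $X$ for which the partial derivatives of $\Phi_X$ generate a field of infinite transcendence degree.*

For the ordinary potential of the same variety this degree is finite, because that potential is obtained from a solution of the isomonodromy equations by solving linear differential equations [Dub96, Iri07]. In particular, $\Phi_X$ is not a restriction of the potential of any semisimple conformal Frobenius manifold of finite rank.

These targets have large dimension, and the number of markings grows with the degree. In genus one, arithmetic appears already for $\mathbb P^3$ with four markings. Let $\mathrm{GW}(d)$ be the genus one, degree $d$ log invariant with one point of contact order $d$ on each coordinate plane, and point insertions at two of these points.

**Proposition 1.3.5** (Proposition A.2.1 and Corollary A.2.2). *We have*
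$$\mathrm{GW}(d)=\frac{d^3(d^2-1)^2}{72}-\frac{d^2}{12}\sum_{a=1}^d\gcd(a,d)^2 .$$
*The series $\sum_d\mathrm{GW}(d)q^d$ has the unit circle as natural boundary.*

### 1.4. Comparison to previous work

Each individual invariant above is computable, for instance by the methods of [NS06] or [RUK24]. Maulik and Ranganathan [MR25] show that log invariants are determined by ordinary invariants of the strata. Battistella, Nabijou and Ranganathan [BNR24] identify genus zero log invariants with orbifold invariants of a blowup which depends on the discrete data. Our results are consistent with these, and do not exclude a reconstruction theorem of infinite rank. They limit what can be said uniformly in the degree.

Our model is the universality theorems of Mnëv, Vakil [Vak06] and Belkale–Brosnan [BB03], which concern singularities and motives. Here the moduli spaces are as simple as possible, being compactifications of $M_{0,n}\times T$, and it is their intersection numbers which are universal. Counting zeros by Puiseux series goes back to Bernstein [Ber75]. The gap argument in Section 5.2 is in the tradition of Ostrowski and of Lipshitz–Rubel [LR86].

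In genus one, Battistella and Nabijou [BN25] found greatest common divisors in the Euler characteristics of higher rank double ramification loci. Tropical correspondence theorems for elliptic curves are proved by Cela–Koyama [CK26] and Koyama [Koy26]. Our calculation instead follows the rubber method of [RUK24] and [HHS26, Appendix E], together with the classical computation of divisors of modular units [KL81].

## 2. Background and conventions

We work over $\mathbb C$. Subvarieties are reduced and equidimensional. We write $K=\bigcup_k\mathbb C((\tau^{1/k}))$, with valuation $\operatorname{val}\tau=1$.

### 2.1. Toric targets

Let $X$ be a smooth projective toric variety with torus $T$ and its toric log structure. Outside the appendix, curves have genus zero and markings are of two kinds.

* An *interior* marking has contact order $0$ and evaluates to $X$.
* A *transverse* marking has as contact order the primitive generator $\rho$ of a ray, and evaluates to the divisor $D_\rho$.

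Markings are labelled. The contact orders must sum to zero, and they determine the curve class: $\beta\cdot D_\rho$ is the number of markings on $D_\rho$. We write $\langle\gamma_1\cdots\gamma_n\rangle$ for the log Gromov–Witten invariant. No contact order is negative, so this is also the pierced invariant of [HHS26].

For $n\ge3$ the space $\overline M$ of log stable maps is irreducible and log smooth, and its virtual class is its fundamental class [Ran17]. It has a dense open subset $M\cong M_{0,n}\times T$ of maps from $\mathbb P^1$ which meet the boundary only at the transverse markings.

Let $M'\supset M$ be the space in which interior markings may coincide with one another. We use it only when there are at least two transverse markings and one interior marking. Then $M'$ is a smooth irreducible variety.

Call a subvariety of $X$ or $D_\rho$ *well placed* if it meets every torus orbit properly. The closure of a subvariety of $T$ is well placed once the fan is sufficiently fine [Tev07].

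**Lemma 2.1.1.** *Let $Z_1,\dots,Z_n$ be well placed and let $g_1,\dots,g_n\in T$ be general. Then $\bigcap_k\mathrm{ev}_k^{-1}(g_kZ_k)\subset M'$ has the expected dimension or is empty. It is smooth if each $Z_k$ is smooth on the open orbit. If the expected dimension is zero, it consists of $\langle[Z_1]\cdots[Z_n]\rangle$ reduced points.*

*Proof.* Stratify $\overline M$ and $M'$ by the orbits to which the markings map, and apply Kleiman's transversality theorem to the action of $T^n$ on each product of orbits. This gives the dimension, smoothness and reducedness. In expected dimension zero it also shows that the intersection misses $\overline M\setminus M$ and $M'\setminus M$, since these have smaller dimension. ∎

### 2.2. Degrees from valuations

Let $H$ be a torus. For a lattice polytope $\Delta$ of characters and a real cocharacter $\nu$, put $h_\Delta(\nu)=\max_{\chi\in\Delta}(-\langle\chi,\nu\rangle)$.

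**Lemma 2.2.1.** *Let $Y$ be a smooth curve and $\phi\colon Y\to H$ a morphism. Let $V_1,V_2\subset H$ be hypersurfaces with Newton polytopes $\Delta_1,\Delta_2$. Suppose that $\psi=h_{\Delta_1}-h_{\Delta_2}$ vanishes wherever $\langle\sigma,\nu\rangle\le0$, for some character $\sigma$. Then for $c\in\mathbb C^*$ and general $g\in H$,*
$$\deg\phi^*(gV_1)-\deg\phi^*(gV_2)=\sum_{y\in Y(K),\ \sigma(\phi(y))=c\tau}\psi(\operatorname{val}\phi(y)).$$

*Proof.* For a puncture $p$ of $Y$, let $\nu_p$ be the cocharacter $\chi\mapsto\operatorname{ord}_p\phi^*\chi$. Let $F_j$ be the equation of $V_j$. For general $g$ the leading terms of $F_j(g^{-1}\phi)$ at $p$ do not cancel, so its order there is $-h_{\Delta_j}(\nu_p)$. A principal divisor on the compactification of $Y$ has degree zero. Hence the left side is $\sum_p\psi(\nu_p)$.

Only punctures with $e=\langle\sigma,\nu_p\rangle>0$ contribute. Each of these gives exactly $e$ of the $K$-points on the right, all with valuation $\nu_p/e$. Since $\psi$ is homogeneous, the two sides agree. ∎

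## 3. Interpolation at two clusters

Let $t_+,t_-\in K^*$ have positive valuation. Let $v\in\mathbb Z$, and let $R\in\mathbb C[[\xi_+,\xi_-]]$ have constant term $1$. We say that $u\in K(z)$ has *type* $(v,R)$ if, up to a constant factor,
$$u(s)=s^v\,R(t_+s,\ t_-/s)\qquad\text{whenever }-\operatorname{val}t_+<\operatorname{val}s<\operatorname{val}t_- .$$
Thus the tropicalisation of $u$ has slope $v$ on this interval. We give two ways of producing such functions. In both, $R$ is independent of $t_\pm$.

### 3.1. Prescribing zeros and poles

**Lemma 3.1.1.** *For $d\ge0$ and $a_j^\pm\in\mathbb C^*$, the function $\prod_{j=1}^d(z-t_-a_j^-)/(t_+z-a_j^+)$ has type $(d,R)$, where $R=\prod_j(1-a_j^-\xi_-)/(1-\xi_+/a_j^+)$.* ∎

### 3.2. Prescribing values

Fix $d\ge1$ and distinct $a_j^\pm\in\mathbb C^*$ for $0\le j\le d$. Fix a finite set $\Sigma\subset\mathbb C$ containing these numbers and $0$. Let $c_j^\pm\in\mathbb C^*$ be general. Consider rational functions $u$ of degree $d$, up to scalars, such that
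$$\big(u(t_-a_j^-)\big)_j\in K^*\cdot(c_j^-)_j,\qquad\big(u(a_j^+/t_+)\big)_j\in K^*\cdot(c_j^+)_j.\tag{3.2.1}$$

**Lemma 3.2.1.** *There are exactly $d+1$ solutions of (3.2.1). They have types $(v,R_v)$ for $v=-d,-d+2,\dots,d$, with $R_v$ independent of $t_\pm$. The $2d$ zeros and poles of each solution have the form $t_-(p+O(t_+t_-))$ or $t_+^{-1}(p+O(t_+t_-))$, for distinct numbers $p\in\mathbb C\setminus\Sigma$ independent of $t_\pm$.*

*Proof.* We first construct the solutions. Put $\epsilon=t_+t_-$. Fix $0\le w\le d$ and set $v=2w-d$. We try $u=z^vA(t_-/z)B(t_+z)$ with
$$A(\xi)=\frac{\prod_{k=1}^{w}(1-p_k\xi)}{\prod_{k=1}^{d-w}(1-q_k\xi)},\qquad B(\xi)=\frac{\prod_{k=1}^{d-w}(1-\xi/p'_k)}{\prod_{k=1}^{w}(1-\xi/q'_k)}.$$
This function has zeros at $t_-p_k$ and $p_k'/t_+$, and poles at $t_-q_k$ and $q_k'/t_+$. It has no zero or pole at $0$ or $\infty$. The conditions become
$$\big((a_j^-)^vA(1/a_j^-)B(\epsilon a_j^-)\big)_j\propto(c_j^-)_j,\qquad\big((a_j^+)^vA(\epsilon/a_j^+)B(a_j^+)\big)_j\propto(c_j^+)_j .$$
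At $\epsilon=0$ these separate into two Cauchy interpolation problems, one for $A$ and one for $B$.

Consider the map from the $d$ parameters of $A$ to its vector of values in $\mathbb P^d$. If $P_1/Q_1$ and $\kappa P_2/Q_2$ agree at $d+1$ points, then $P_1Q_2-\kappa P_2Q_1$ vanishes, as it has degree at most $d$. So the map is generically finite, hence dominant, hence étale over a general point. The same holds for $B$. For general $c^\pm$ we therefore have a nondegenerate solution at $\epsilon=0$ whose parameters are distinct and avoid $\Sigma$. Hensel's lemma lifts it to $\mathbb C[[\epsilon]]$. Substituting $\epsilon=\xi_+\xi_-$ in $A(\xi_-)B(\xi_+)$ gives $R_v$.

It remains to show that there are no other solutions. Write $u=P/Q$ with $\deg P,\deg Q\le d$. After scaling $u$, the conditions read
$$P(t_-a_j^-)=c_j^-Q(t_-a_j^-),\qquad P(a_j^+/t_+)=\lambda c_j^+Q(a_j^+/t_+)$$
for some $\lambda\in K^*$. This is a square linear system in $(P,Q)$, whose determinant has degree at most $d+1$ in $\lambda$. The determinant is nonzero at $\lambda=0$, where the system forces $P=0$ and then $Q=0$.

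The solution of slope $v$ has $\operatorname{val}\lambda=-v\operatorname{val}\epsilon$. So we have found $d+1$ distinct roots. There are no others, and each is simple and therefore has a one-dimensional kernel. ∎

## 4. Universality

Fix a semialgebraic set $S\subset\mathbb R^m$ defined over $\mathbb Q$.

### 4.1. The piecewise linear function

The set $S$ is a finite disjoint union of sets defined by sign conditions on integer polynomials. At an integer point, $P>0$ means $P-1\ge0$, and $P=0$ means $\pm P\ge0$. Hence
$$S\cap\mathbb Z^m=\bigsqcup_r\{v\in\mathbb Z^m: P(v)\ge0\text{ for all }P\in\mathcal P_r\}$$
for finitely many finite sets $\mathcal P_r$ of integer polynomials.

Choose $D\ge1$ so that all their exponents lie in $\mathcal A=\{0,\dots,2D\}^m$. Call $\alpha\in\mathcal A$ *even* if all its entries are even, and put
$$L(v)=1+\sum_{\alpha\text{ even}}v^\alpha .$$
For integral $v$ and $\alpha\in\mathcal A$ we have $|v^\alpha|\le\prod_{v_i\ne0}v_i^{2D}$, so
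$$|v^\alpha|\le L(v)-1.\tag{4.1.1}$$

Introduce variables $\ell_\alpha$ for $\alpha\in\mathcal A$, and $\ell_+,\ell_-$. Write $P[\ell]$ for the linear form obtained from $P$ by replacing each $v^\alpha$ with $\ell_\alpha$. Let $\Lambda_r$ be the set of linear forms
$$\ell_0,\qquad\ell_+\pm\ell_\alpha\ \text{ and }\ \ell_-\pm\ell_\alpha\quad(\alpha\in\mathcal A),\qquad\ell_0+P[\ell]\quad(P\in\mathcal P_r).$$
Define
$$\psi=\sum_r\max\Big(0,\ \min_{\lambda\in\Lambda_r}\lambda\Big).$$

**Lemma 4.1.1.**

1. *If $\psi(\ell)\ne0$, then $\ell_0>0$ and $\ell_\pm>|\ell_\alpha|$ for all $\alpha$.*
2. *Let $v\in\mathbb Z^m$, $\ell_\alpha=v^\alpha$ and $\ell_\pm=L(v)$. Then $\psi(\ell)$ is $1$ if $v\in S$, and $0$ otherwise.*
3. *We have $\psi=h_{\Delta_1}-h_{\Delta_2}$ for lattice polytopes $\Delta_1,\Delta_2$.*

*Proof.* The first claim is immediate. For the second, we have $\ell_0=1$, and $\ell_\pm-|\ell_\alpha|\ge1$ by (4.1.1). So the minimum over $\Lambda_r$ is $1$ if $P(v)\ge0$ for all $P\in\mathcal P_r$, and is at most $0$ otherwise. For the third, take the Minkowski sums $\Delta_1=\sum_r\operatorname{conv}(\Lambda_r\cup\{0\})$ and $\Delta_2=\sum_r\operatorname{conv}(\Lambda_r)$. ∎

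### 4.2. The target and the incidence conditions

**Construction 4.2.1.** Let $G=\mathbb G_m^{m+1}$ with coordinates $z,u_1,\dots,u_m$. Let $I=\mathcal A\sqcup\{b,+,-\}$ and $T=G^I$. Write $z^\iota,u_i^\iota$ for the coordinates on the factor indexed by $\iota\in I$. Let $e_0,\dots,e_m$ be the images of the standard cocharacters of $G$ under the diagonal $G\to T$. Define characters
$$\sigma_\alpha=z^b/z^\alpha,\qquad\mu_{i,\alpha}=u_i^b/u_i^\alpha,\qquad\theta_+=z^+/z^b,\qquad\theta_-=z^b/z^- .$$

For each nonzero $\alpha\in\mathcal A$ choose an index $i(\alpha)$ at which $\alpha$ is positive. Let $\alpha'$ be obtained by lowering that entry by $1$. We use the following subvarieties of $T$.

* $Z_\iota=\{z^\iota=u_1^\iota=\dots=u_m^\iota=1\}$, for $\iota\in I$.
* $W_i^\pm=\{z^\pm=u_i^\pm=1\}$, for $1\le i\le m$.
* The subtorus $H$ defined by
$$z^b=1,\qquad\sigma_\alpha=\mu_{i(\alpha),\alpha'}\quad(\alpha\ne0),\qquad\theta_+=\theta_-=\sigma_0\prod_{\alpha\text{ even}}\sigma_\alpha .$$
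* Hypersurfaces $V_1,V_2\subset H$ with general coefficients and Newton polytopes the images of $\Delta_1,\Delta_2$. Here $\ell_\alpha$ and $\ell_\pm$ are sent to the characters $\sigma_\alpha$ and $\theta_\pm$.

Let $X$ be a smooth projective toric compactification of $T$ with the following properties. Its fan contains the rays through $\pm e_0,\dots,\pm e_m$. Each coordinate extends to a morphism $X\to\mathbb P^1$. The closures of the subvarieties above are well placed.

For $1\le i\le m$ let $B_i^-\subset D_{e_i}$ be the divisor $z^-=1$, and let $B_i^+\subset D_{-e_i}$ be the divisor $z^+=1$. These are well placed. Write $\eta_i^\pm$ for their classes.

We consider two counting problems. Both have one marking on each of $D_{\pm e_0}$, with no condition. Both have an interior marking on $Z_\iota$ for each $\iota\in\mathcal A\cup\{b\}$, and a last interior marking on $V_1$ or $V_2$. The other markings are as follows.

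* **(a)** Given $d\in\mathbb Z_{\ge0}^m$, there are $d_i$ transverse markings on each of $B_i^+$ and $B_i^-$. There is one interior marking on each of $Z_+$ and $Z_-$.
* **(b)** Given $d\ge1$, there are $d$ transverse markings on each of $D_{\pm e_1},\dots,D_{\pm e_m}$, with no condition. There are $d+1$ interior markings on each $W_i^\pm$.

Each marking uses its own general translate.

Put $k=|\mathcal A|+1$. Then $\dim T=(m+1)(k+2)$, and $V_j$ has codimension $k+2$. The dimension of $M'$ and the total codimension of the conditions agree. In case (a) both equal $(m+2)(k+2)+2\sum d_i$. In case (b) both equal $(m+2)k+4m(d+1)+2$.

### 4.3. Solutions in Puiseux series

Let $Y\subset M'$ be cut out by the same conditions, but with $V_j$ replaced by $H$. It is a smooth curve by Lemma 2.1.1. Evaluation at the last marking, followed by a translation, gives $\phi\colon Y\to H$.

Let $f$ be a $K$-point of $Y$. Choose the coordinate $z$ on the source which is $0$ at the marking on $D_{e_0}$, is $\infty$ at the marking on $D_{-e_0}$, and is $1$ at the marking on $Z_b$. Let $u_i$ be a function with simple zeros at the markings on $D_{e_i}$ and simple poles at those on $D_{-e_i}$. Giving a map with these contact orders amounts to choosing each $f^*z^\iota$ and $f^*u_i^\iota$ to be a nonzero constant multiple of $z$ and $u_i$ respectively.

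Define $t_\pm$ by $f^*z^+=t_+z$ and $f^*z^-=z/t_-$. Let $s_\alpha$ be the position of the marking on $Z_\alpha$. Call $f$ *separated* if $s_0=\tau$ and $\operatorname{val}t_\pm>|\operatorname{val}s_\alpha|$ for all $\alpha$.

Put $\mathcal V=\{d\}$ in case (a), and $\mathcal V=\{-d,-d+2,\dots,d\}^m$ in case (b).

**Proposition 4.3.1.** *On $Y$, the functions $\phi^*\sigma_\alpha$ and $\phi^*\theta_\pm$ equal $s_\alpha$ and $t_\pm$ up to factors in $\mathbb C^*$. The separated points are in bijection with $\mathcal V$, in case (b) up to relabelling the transverse markings. The point corresponding to $v$ has*
$$\operatorname{val}s_\alpha=v^\alpha,\qquad\operatorname{val}t_\pm=L(v).$$

*Proof.* We first unwind the conditions. For $\iota\in\mathcal A\cup\{b\}$, the condition $Z_\iota$ determines the constants in the factor $\iota$ from the position of its marking. The pullbacks of $\sigma_\alpha$, $\theta_\pm$ and $\mu_{i,\alpha}$ under $f$ are then the constant functions
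$$s_\alpha,\qquad t_\pm,\qquad u_i(s_\alpha)/u_i(1),$$
up to factors in $\mathbb C^*$ which depend only on the translates. This proves the first claim.

The condition $H$ places the last marking at a fixed point of $\mathbb C^*$, and imposes
$$s_\alpha=\kappa_\alpha\frac{u_{i(\alpha)}(s_{\alpha'})}{u_{i(\alpha)}(1)}\quad(\alpha\neq0),\qquad t_\pm=\kappa_\pm s_0\prod_{\alpha\text{ even}}s_\alpha,\tag{4.3.1}$$
with fixed $\kappa_\alpha,\kappa_\pm\in\mathbb C^*$.

In case (a), the conditions $B_i^\pm$ say that $u_i$ is the function of Lemma 3.1.1. The conditions $Z_\pm$ only locate two markings and fix the constants in $f^*u_i^\pm$. In case (b), the conditions $W_i^\pm$ locate their markings, fix the same constants, and say that $u_i$ solves (3.2.1).

A separated point therefore gives a vector $v\in\mathcal V$ and a solution of (4.3.1) in which $u_i$ has type $(v_i,R_{i,v_i})$. The series $R_{i,v_i}$ do not depend on the unknowns.

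Conversely, suppose such a solution satisfies the inequalities defining separatedness. We check that it gives a point of $M'$. The zeros and poles of all the $u_i$ are distinct, and they avoid the markings on $Z_\pm$ or $W_i^\pm$. In case (a) this holds because the translates are general. In case (b) it follows by applying Lemma 3.2.1 to each $i$ in turn, with $\Sigma$ containing all the interpolation points and all the numbers $p$ found earlier. The other interior markings have valuations strictly between $-\operatorname{val}t_+$ and $\operatorname{val}t_-$, so they also avoid the zeros and poles.

It remains to show that each $v$ gives exactly one such solution. Taking valuations in (4.3.1) gives $\operatorname{val}s_\alpha=v_{i(\alpha)}\operatorname{val}s_{\alpha'}$. By induction $\operatorname{val}s_\alpha=v^\alpha$, and then $\operatorname{val}t_\pm=L(v)$. By (4.1.1) these values do satisfy the inequalities.

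So put $s_\alpha=\tau^{v^\alpha}\zeta_\alpha$ and $t_\pm=\tau^{L(v)}\zeta_\pm$, where the $\zeta$'s are units and $\zeta_0=1$. By (4.1.1) every argument of every $R_{i,v_i}$ is divisible by $\tau$. The equations become
$$\zeta_\alpha=\kappa_\alpha\,\zeta_{\alpha'}^{\,v_{i(\alpha)}}(1+\tau r_\alpha),\qquad\zeta_\pm=\kappa_\pm\prod_{\alpha\text{ even}}\zeta_\alpha,$$
where $r_\alpha$ is a power series in $\tau$ whose coefficients are Laurent polynomials in the $\zeta$'s.

Modulo $\tau$ this system is triangular. It has a unique solution, at which its Jacobian is unipotent. By Hensel's lemma there is a unique solution in units of $\mathbb C[[\tau^{1/e}]]$ for every $e$, and hence a unique one over $K$. ∎

### 4.4. The counts

**Theorem 4.4.1.** *In case (a), the log invariant with last insertion $[V_1]-[V_2]$ is $1$ if $d\in S$, and $0$ otherwise. In case (b) it is $(d!)^{2m}\,\#(S\cap\mathcal V)$.*

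*Proof.* By Lemma 2.1.1 the invariant is $\deg\phi^*(gV_1)-\deg\phi^*(gV_2)$ for general $g\in H$. Apply Lemma 2.2.1 with $\sigma=\sigma_0$. The invariant is then the sum of $\psi(\operatorname{val}\phi(f))$ over the $K$-points with $s_0=\tau$.

By Lemma 4.1.1(1), only separated points contribute. Proposition 4.3.1 lists them, and Lemma 4.1.1(2) evaluates $\psi$ on them. In case (b) each has $(d!)^{2m}$ labellings. ∎

**Theorem 4.4.2.** *Apply Construction 4.2.1 to the dilated set $2S$, and take $d=2N$ in case (b). The curve class has the form $\beta_0+N\beta_1$. Let $n_j(N)$ be the number of irreducible rational curves of this class which meet the given translates inside $T$, with last condition $V_j$. Then*
$$n_1(N)-n_2(N)=\#\big(S\cap\mathbb Z^m\cap[-N,N]^m\big).$$

*Proof.* The class has degree $1$ on $D_{\pm e_0}$, degree $2N$ on $D_{\pm e_i}$ for $i\ge1$, and degree $0$ on the other boundary divisors. So it is affine-linear in $N$.

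In Cox coordinates, the maps $\mathbb P^1\to X$ of this class which meet $T$ are parametrised by an open subset of a space of tuples of polynomials. The maps which meet the boundary transversely at distinct points are dense among them. By Kleiman's theorem only these meet all the general translates.

Each $z^\iota$ has degree one on such a curve, so the map is an embedding. Every condition prescribes the value of some $z^\iota$, so the curve meets each translate exactly once. Hence $n_j(N)$ is the log invariant divided by the number of labellings of the transverse markings. The result follows from Theorem 4.4.1. ∎

## 5. Consequences

### 5.1. Undecidability

We use the theorem of Davis, Putnam, Robinson and Matiyasevich [Mat93]. It says that every recursively enumerable subset of $\mathbb Z_{\ge0}$ is the projection to the first coordinate of the set of zeros in $\mathbb Z_{\ge0}^m$ of some integer polynomial. In particular, no algorithm decides whether an integer polynomial has an integer zero.

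**Corollary 5.1.1.**

1. *No algorithm decides, given data as in Theorem 4.4.2, whether $n_1(N)=n_2(N)$ for all $N$.*
2. *There is a single $X$, with fixed insertions as in case (a), for which no algorithm decides, given an integer $a$, whether all the invariants with $d_1=a$ vanish.*

*Proof.* Take $S=\{P=0\}$. Construction 4.2.1 is effective in $P$, and $n_1=n_2$ identically exactly when $P$ has no integer zero. This proves (1). For (2), choose $P$ to represent a recursively enumerable set which is not recursive, and apply Theorem 4.4.1. ∎

### 5.2. Differential transcendence

Let $\mathbf t$ range over $H^*(X)\oplus\bigoplus_\rho H^*(D_\rho)$. Classes on $X$ are inserted at interior markings, and classes on $D_\rho$ at transverse markings. Put
$$\Phi_X(\mathbf t)=\sum_{n\ge3}\frac{\langle\mathbf t^n\rangle}{n!}.$$

**Lemma 5.2.1.** *Let $F=\sum_nc_nq^{k_n}$ with all $c_n\ne0$. Suppose the $k_n$ are strictly increasing and $k_n=c\omega^n+O(1)$, with $c>0$ and $\omega>1$. Then $F$ satisfies no algebraic differential equation over $\mathbb C[q]$.*

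*Proof.* Put $\delta=q\,d/dq$, and suppose $P(q,F,\delta F,\dots,\delta^rF)=0$. Let $s\ge1$ be the degree of $P$ in the last $r+1$ variables. Choose $e$ such that the coefficient of $q^e$ in $P$ has a nonzero part of degree $s$. In this part, replace each monomial $\prod_{l=1}^s\delta^{j_l}F$ by $\sum_{\pi\in S_s}\prod_lx_{\pi(l)}^{j_l}$. We obtain a nonzero polynomial $Q(x_1,\dots,x_s)$.

Choose a sequence of tuples $n_1<\dots<n_s$ with $Q(k_{n_1},\dots,k_{n_s})\ne0$, along which $n_1$ and all the $n_{i+1}-n_i$ tend to infinity. We claim that eventually the equation
$$e+k_{n_1}+\dots+k_{n_s}=e'+k_{m_1}+\dots+k_{m_{s'}},\qquad s'\le s,\quad0\le e'\le\deg_qP,$$
has only the obvious solutions. Granting this, the coefficient of $q^{e+\sum k_{n_i}}$ in $P(q,F,\dots,\delta^rF)$ is $Q(k_{n_1},\dots,k_{n_s})\prod_i c_{n_i}\ne0$. This is a contradiction.

To prove the claim, suppose that there is another solution for infinitely many tuples. Pass to a subsequence on which $s'$ is constant, and on which each index and each difference of indices is either constant or tends to $\pm\infty$. We have $\sum_i\omega^{n_i}-\sum_j\omega^{m_j}=O(1)$.

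Group the unbounded indices into clusters with constant differences. Each cluster contributes a constant multiple of $\omega^n$, for any index $n$ in it. All these constants vanish, since otherwise the highest nonzero one would dominate.

The $n_i$ lie in $s$ different clusters, and each of these must contain some $m_j$. Since $s'\le s$, each contains exactly one, and it equals $n_i$. Then $e'=e$, so the solution is an obvious one after all. ∎

**Theorem 5.2.2.** *Let $X$ be obtained from $S=\{x^2-2y^2=1,\ x>0,\ y>0\}$. The partial derivatives of $\Phi_X$ generate a field of infinite transcendence degree over $\mathbb C$.*

*Proof.* Differentiate $\Phi_X$ once in the direction of each fixed insertion of case (a). These are the units of $D_{\pm e_0}$, the classes $[Z_\iota]$, and $[V_1]-[V_2]$. Restrict the result to the line $\mathbf t=q\sum_i(\eta_i^++\eta_i^-)$.

Contact orders sum to zero, so $\eta_i^+$ and $\eta_i^-$ occur equally often in any nonzero term. By Theorem 4.4.1 the restriction is
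$$F(q)=\sum_{(x,y)\in S\cap\mathbb Z^2}\frac{q^{2(x+y)}}{(x!\,y!)^2}.$$
The integer points of $S$ are given by $x+y\sqrt2=(3+2\sqrt2)^n$ for $n\ge1$. So Lemma 5.2.1 applies, and $F,F',F'',\dots$ are algebraically independent. They are restrictions of derivatives of $\Phi_X$, which are therefore algebraically independent too. ∎

## Appendix A. Example calculation in genus one

Let $X=\mathbb P^3$, with coordinates $x_0,\dots,x_3$, planes $D_i=V(x_i)$ and ray generators $\rho_i$. We consider genus one maps with markings $z_0,\dots,z_3$ of contact orders $d\rho_0,\dots,d\rho_3$.

Let $\mathrm{GW}(d)$ be the log invariant with the point classes of $D_0$ and $D_1$ inserted at $z_0$ and $z_1$. Let $E(d)$ be the number of such maps from smooth curves through two general points of $D_0$ and $D_1$, weighted by automorphisms.

Put $u=x_2/x_3$. Three of the four incidence equations fix the translation by the torus. The fourth prescribes the value of $u(z_1)/u(z_0)$.

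### A.1. Reduction to a finite sum

Let $\mathcal B\to\overline M_{1,4}$ be the log étale stack of stable curves together with a balanced piecewise linear map $\alpha$ from the dual graph to $\mathbb R^3$. The map is taken up to translation. It has integral slopes, and slope $d\rho_i$ on leg $i$.

The associated line bundles give a section of the third power of the multidegree zero Jacobian. Its zero locus $\mathcal R$ is proper, and $[\mathcal R]^{\rm vir}$ is the Gysin pullback of $[\mathcal B]$ [HS22, MoR24]. By [RUK24, Theorem B], a primary invariant is the integral over $[\mathcal R]^{\rm vir}$ of the piecewise polynomial obtained by pushing the insertion forward to the evaluation space modulo the torus. Here this gives
$$\mathrm{GW}(d)=\int_{[\mathcal R]^{\rm vir}}\nu_+,\qquad\nu_+=\max(0,\nu),$$
where $\nu$ is the change in $\langle u,\alpha\rangle$ from the vertex of $z_0$ to the vertex of $z_1$.

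For $w\in(\mathbb Z/d)^3$, place $z_0$ at $0$ and $z_i$ at $w_i$ on a circle of length $d$. Let $J_1$ be the positively oriented arc from $0$ to $w_1$, and $J_2$ the one from $w_3$ to $w_2$. Let $a,b\in\{0,\dots,d-1\}$ be their lengths.

After rescaling the circle to length one, balancing shows that $\langle u,\alpha\rangle$ has slope $d-b$ on $J_2$ and slope $-b$ elsewhere. So on this graph $\nu$ takes the value
$$\nu(w)=|J_1\cap J_2|-ab/d,$$
with the overlap measured before rescaling.

**Lemma A.1.1.** *We have $\displaystyle\mathrm{GW}(d)=\frac{d^3}{2}\sum_w\nu(w)_+-\frac{d^5}{12}$.*

*Proof.* A genus one graph consists of a cycle of length $\ell\ge0$ and bridges of lengths $\ell_U$, where $U$ is the set of legs beyond the bridge. The map $\alpha$ exists exactly when the legs retract to points of the cycle which differ by multiples of $\ell/d$. It is then unique.

So the cones of $\mathcal B$ are simplicial, with coordinates $\ell$ and the $\ell_U$. There is one ray for each $w$ up to sign, and one for each $U$ with $|U|\ge2$.

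Replace $\nu_+$ by the function which is linear on these cones and has the same values on the rays. The two differ by divisors which are exceptional over $\mathcal B$. Gysin pullback commutes with proper pushforward, so the integral is unchanged. We now integrate the contribution of each ray.

For the rays $\pm w$, base change along the Tate curve $\operatorname{Spec}\mathbb C[[q]]\to\overline M_{1,1}$. This orients the cycle and doubles degrees over the cusp. The type $w$ is locally constant on the special fibre. By properness, the base change of $\mathcal R$ is then a disjoint union of pieces $\mathcal R_w$.

On $\mathcal R_w$ the divisor of $\ell$ is the divisor of $q$. Its degree is therefore the degree of the virtual class on the generic fibre of $\mathcal R_w$. Over the generic point, $\mathcal B$ is a modification of the third power of the Tate curve, and the section factors through multiplication by $d$. So the virtual class pushes forward to the $d^6$ reduced torsion points. Exactly $d^3$ of these have type $w$. This gives the first term.

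On the ray $U$ we have $\nu=d\,(1_U(1)-1_U(0))(1_U(2)-1_U(3))$. This is positive only for $U=\{1,2\}$ and $U=\{0,3\}$, where it equals $d$.

The corresponding divisor is the analogue of $\mathcal B$ with the two markings merged. Its three contact orders span $d$ times a saturated sublattice of rank two. In a suitable basis, one component of the section vanishes identically and contributes $-\lambda_1$. The other two cut out a cycle of degree $d^4$ over $\overline M_{1,1}$. So each of the two divisors has degree $-d^4/24$. This gives the second term. ∎

### A.2. Evaluating the sum

Put $\Gamma(d)=\sum_{a=1}^d\gcd(a,d)^2$.

**Proposition A.2.1.** *We have*
$$\mathrm{GW}(d)=\frac{d^3(d^2-1)^2}{72}-\frac{d^2\,\Gamma(d)}{12},\qquad E(d)=\mathrm{GW}(d)+\frac{2d^3-d}{12}.$$

*Proof.* Fix $a,b\ge1$ and rotate $J_2$ through its $d$ positions. The overlap equals $\min(a,b)$ exactly $|a-b|+1$ times. It takes each integer value strictly between $\max(0,a+b-d)$ and $\min(a,b)$ twice. The number $ab/d$ lies strictly between these two bounds.

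Put $h=\min(a,b)-ab/d$, and let $\vartheta$ be its fractional part. The sum of $\nu_+$ over the rotations is
$$(|a-b|-1)h+2\sum_{j=0}^{\lfloor h\rfloor}(j+\vartheta)=\frac{ab(d-a)(d-b)}{d^2}+\vartheta(1-\vartheta).$$
The right side is also correct when $ab=0$. For fixed $a$ we have $\sum_b\vartheta(1-\vartheta)=(d^2-\gcd(a,d)^2)/(6d)$. Hence
$$\sum_w\nu(w)_+=\frac{(d^2-1)^2}{36}+\frac{d^2}{6}-\frac{\Gamma(d)}{6d}.$$
The first formula now follows from Lemma A.1.1.

The number $E(d)$ is the degree of the modular unit $u(z_1)/u(z_0)$ on the moduli stack of genus one curves with four distinct points differing by $d$-torsion. We count its zeros at the cusps. This gives $\frac12\sum\nu_+$, summed over the triples of $d$-torsion points of the Tate curve for which the $z_i$ are distinct.

Among configurations with a collision, $\nu$ can be positive only if $z_1=z_2$ or $z_0=z_3$. Each of these two loci contributes $d^2\sum_{a,b}h=d^3(d^2-1)/12$. Their intersection contributes $d\sum_a(a-a^2/d)=d(d^2-1)/6$. So
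$$2E(d)=d^3\sum_w\nu(w)_+-\frac{d^3(d^2-1)}{6}+\frac{d(d^2-1)}{6},$$
which gives the second formula. ∎

For $d=1,\dots,5$ we find $E(d)=0,\ \tfrac12,\ 20,\ 181,\ 960$. The value $\frac12$ comes from the double cover of the line through the two points, branched over the four planes.

**Corollary A.2.2.** *Neither $\mathrm{GW}(d)$ nor $E(d)$ is eventually quasi-polynomial. Both generating series have the unit circle as natural boundary.*

*Proof.* Otherwise $d^2\Gamma(d)$ would be a polynomial for large $d\equiv1\pmod M$, for some $M$. For a prime $p$ we have $\Gamma(p)=p^2+p-1$. By Dirichlet's theorem, $\Gamma(d)=d^2+d-1$ would then hold for all large $d$ in this class. But $\Gamma(p^2)=p^4+p^3-p$, a contradiction.

By the Pólya–Carlson theorem [Car21], an integer power series with radius of convergence one either has the unit circle as natural boundary, or has the form $P(q)/(1-q^M)^k$. Apply this to $72$ times each series. ∎

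**Remark A.2.3.** Let $d$ be a product of two distinct primes with sum $s$. Then $\Gamma(d)=d^2+3d+1+(d-1)s-s^2$. So knowing $\mathrm{GW}(d)$ lets one factor $d$ by solving quadratic equations.
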